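# A short proof of the Euler+Prandtl expansion for data analytic near the boundary

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Kukavica, Nguyen, Vicol, and Wang proved that the Euler+Prandtl approximation of the Navier-Stokes equations in the half plane is accurate to order $\epsilon$, for data that are analytic near the boundary and Sobolev elsewhere. We give a short, self-contained proof of their theorem. The quadratic term in the error equation is absorbed by the viscosity, so the error is obtained from a contraction in a single norm, using only the heat kernel. The local analyticity of the Euler flow follows from complex characteristics and Schwarz reflection.

## 1. Introduction

We study the Navier-Stokes equations
$$\partial_t\boldsymbol u^{\rm NS}+\boldsymbol u^{\rm NS}\cdot\nabla\boldsymbol u^{\rm NS}+\nabla p^{\rm NS}=\epsilon^2\Delta\boldsymbol u^{\rm NS},\qquad \operatorname{div}\boldsymbol u^{\rm NS}=0,\qquad \boldsymbol u^{\rm NS}|_{y=0}=0 \tag{1.1}$$
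for $(x,y)\in\mathbb H=\mathbb T\times\mathbb R_+$ and $\epsilon\in(0,1]$. Velocity fields on $\mathbb H$ vanish as $y\to\infty$, and $\boldsymbol u^{\rm NS}$ is the solution in the energy class $L^\infty_tL^2\cap L^2_tH^1_0$. According to Prandtl, it should be the sum of an Euler flow, a boundary layer of width $\epsilon$, and a small error:
$$\boldsymbol u^{\rm NS}=\boldsymbol u^{\rm E}+(\widetilde u^{\rm P},\epsilon\bar v^{\rm P})(t,x,y/\epsilon)+\mathcal O(\epsilon). \tag{1.2}$$

**1.1. Previous results.** Sammartino and Caflisch [17] justified (1.2) for analytic data, and Maekawa [15] did so for initial vorticity supported away from the boundary. Energy proofs in these two settings are given in [22] and [6]. In Sobolev spaces the expansion can fail [7].

Nguyen and Nguyen [16] obtained the inviscid limit for analytic data directly from analytic bounds on the vorticity, including $L^1$-based ones. Kukavica, Vicol, and Wang [10] extended this to data analytic only near the boundary; see [4] for bounded domains. These works do not establish (1.2). For data analytic only near the boundary, the expansion is due to Kukavica, Nguyen, Vicol, and Wang [9], and we know of no other proof of their theorem. Local analyticity for the Euler equations, which is one of its ingredients, is also studied in [1, 11, 8].

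**1.2. The present paper.** We reprove the main theorem of [9]. Three observations shorten the argument.

First, the quadratic term in the equation for the error $w$ is $\epsilon\operatorname{div}(w\,\boldsymbol u[w])$, and the Stokes semigroup absorbs $\epsilon\operatorname{div}$ at the cost of a factor $t^{-1/2}$. Thus only *linear* terms lose a derivative, and the estimates close in an analytic norm that contains no derivatives. In the Sobolev region the quadratic term is absorbed in the same way, so only a linear energy estimate is needed there. The derivative bounds in the theorem follow at the end from Cauchy's formula.

Second, we make the approximate solution satisfy the no-slip condition exactly. Ukai's reduction [19] then turns the Stokes problem into the Dirichlet heat equation. This replaces the vorticity boundary condition [14], the estimates of its trace terms, and the Green's function bounds of [16].

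Third, in the variables $x\pm iy$ the velocity is continued into the complex domain by one integration and one Schwarz reflection. This gives the analyticity of the Euler flow near the boundary in about a page. In [9] that step uses the main theorem of [10], a vanishing viscosity limit, and further analytic elliptic and energy estimates.

Several tools are borrowed. The localized analytic norms, overlapping with a Sobolev region, are a variant of those in [16, 10]. Ukai's formula and parabolic smoothing already play a role in [17]. Weighting a norm by the unused analyticity radius goes back to Nagumo; see [21, 2, 5]. Complex characteristics for the Euler equations come from [3], and the use of $x\pm iy$ for continuation and reflection from [20, 12]. Section 6 is a version of the Cauchy-Kowalevski argument of [17, 13].

No result of these papers is assumed. Besides textbook complex analysis and linear PDE estimates, we use only that the Stokes and the two-dimensional Navier-Stokes equations have a unique solution in the energy class for $L^2$ data and $L^2_tH^{-1}$ forces [18].

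Sections 2 and 3 contain the setting and the statements, and Section 4 the functional inequalities. The Euler and Prandtl solutions are constructed in Sections 5 and 6. Section 7 derives the error equation, and Section 8 solves its linear part. Sections 9 and 10 complete the proofs.

## 2. The Euler+Prandtl approximation

Let $\nabla^\perp=(-\partial_y,\partial_x)$. The vorticity of $\boldsymbol u=(u,v)$ is $\omega=\partial_xv-\partial_yu$. We write $\boldsymbol u[\omega]$ for the divergence-free field with vorticity $\omega$ that is tangent to $\partial\mathbb H$ and vanishes at infinity.

**The Euler flow.** It solves
$$\partial_t\omega^{\rm E}+\boldsymbol u^{\rm E}\cdot\nabla\omega^{\rm E}=0,\qquad \boldsymbol u^{\rm E}=\boldsymbol u[\omega^{\rm E}], \tag{2.1}$$
and we set $U=u^{\rm E}|_{y=0}$.

**The Prandtl layer.** With $Y=y/\epsilon$ and $v^{\rm P}=-\int_0^Y\partial_xu^{\rm P}dY'$, the Prandtl problem is
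$$(\partial_t+u^{\rm P}\partial_x+v^{\rm P}\partial_Y-\partial_Y^2)u^{\rm P}=\partial_tU+U\partial_xU,\qquad u^{\rm P}|_{Y=0}=0,\qquad u^{\rm P}|_{Y\to\infty}=U. \tag{2.2}$$
Put
$$\widetilde u^{\rm P}=u^{\rm P}-U,\qquad \Omega^{\rm P}=\partial_Yu^{\rm P},\qquad \Phi=\int_Y^\infty\widetilde u^{\rm P}dY',\qquad \bar v^{\rm P}=\partial_x\Phi .$$
Differentiating (2.2) gives
$$(\partial_t+u^{\rm P}\partial_x+v^{\rm P}\partial_Y-\partial_Y^2)\Omega^{\rm P}=0. \tag{2.3}$$
The layer $(\widetilde u^{\rm P},\epsilon\bar v^{\rm P})=\epsilon\nabla^\perp\Phi$ has vorticity $\omega^{\rm P}=-\epsilon^{-1}\Omega^{\rm P}+\epsilon\partial_x^2\Phi$.

**The expansion.** The error vorticity $\omega_{\rm e}$ is defined by
$$\omega^{\rm NS}=\omega^{\rm E}+\omega^{\rm P}+\epsilon\omega_{\rm e}. \tag{2.4}$$
The initial data are *compatible* if $u_0^{\rm P}$ satisfies the two boundary conditions in (2.2), and $\boldsymbol u_0^{\rm NS}$ is divergence-free and vanishes on $\partial\mathbb H$. Then (2.4) at $t=0$ defines $\omega_{{\rm e}0}$.

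## 3. Main results

We first recall the norms of [9]. Let $f_\xi(y)$, $\xi\in\mathbb Z$, be the Fourier coefficients of $f$ in $x$, and let
$$\Omega_\mu=\{0\le\operatorname{Re}y\le1,\ |\operatorname{Im}y|\le\mu\operatorname{Re}y\}\cup\{1\le\operatorname{Re}y\le1+\mu,\ |\operatorname{Im}y|\le1+\mu-\operatorname{Re}y\}.$$
For $f_\xi$ holomorphic inside $\Omega_\mu$, set
$$\|f\|_{Y_{\lambda,\mu}}=\sum_\xi\sup_{0\le\theta<\mu}\big\|e^{\lambda(1+\mu-\operatorname{Re}y)|\xi|}f_\xi\big\|_{L^1(\partial\Omega_\theta)},\qquad \|f\|_Z=\sum_{|\alpha|\le3}\|y\,\partial^\alpha f\|_{L^2(y\ge1/2)},$$
and
$$|||f|||_t=\|f\|_Z+\sup_{0<\mu<\mu_*-\gamma_*t}\Big(\sum_{i+j\le1}\|\partial_x^i(y\partial_y)^jf\|_{Y_{\lambda_*,\mu}}+(\mu_*-\mu-\gamma_*t)^{1/3}\sum_{i+j=2}\|\partial_x^i(y\partial_y)^jf\|_{Y_{\lambda_*,\mu}}\Big).$$

We assume that for some $M\ge1$ and $\lambda_0,\mu_0\in(0,1]$, and all $\alpha\in\mathbb N_0^2$,
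$$\|(1+y)\omega_0^{\rm E}\|_{H^4(\mathbb H)}\le M,\qquad \|\partial^\alpha\omega_0^{\rm E}\|_{L^\infty(0\le y\le3/2)}\le M^{|\alpha|+1}|\alpha|!, \tag{3.1}$$
$$\|(1+Y)^4Y^{\alpha_2}\partial^\alpha\Omega_0^{\rm P}\|_{L^2}\le M^{|\alpha|+1}|\alpha|!, \tag{3.2}$$
$$\|\omega_{{\rm e}0}\|_{Y_{\lambda_0,\mu_0}}+\|\omega_{{\rm e}0}\|_Z\le M. \tag{3.3}$$

**THEOREM 3.1.** *Let the initial data be compatible and satisfy (3.1)–(3.3). There are $\lambda_*,\mu_*,T\in(0,1]$ and $C>0$, depending only on $M,\lambda_0,\mu_0$, such that for all $\epsilon\in(0,1]$ and $t\in[0,T]$,*
$$\sum_{i+j\le2}\|\partial_x^i(y\partial_y)^j\omega_{\rm e}(t)\|_{Y_{\lambda_*,\mu_*}}+\|\omega_{\rm e}(t)\|_Z\le C. \tag{3.4}$$
*In particular, for any $\gamma_*\ge2$ and $T_*=\min\{T,\mu_*/(2\gamma_*)\}$,*
$$\sup_{t\in[0,T_*]}|||(\omega^{\rm NS}-\omega^{\rm E}-\omega^{\rm P})(t)|||_t\le C\epsilon. \tag{3.5}$$

**REMARK 3.1.** The bound (3.5) is [9, Theorem 3.1]. Conditions (3.2) and (3.3) follow from [9, (6.1)], where the weight exponent is at least $4$, and from [9, (7.1)]. Condition (3.1) follows from [9, (5.1)] together with the uniform analyticity up to $y=0$ that is required in the text there and used in [9, (5.29)]. The displayed bound [9, (5.1)] alone would allow $\partial_y\omega_0^{\rm E}$ to be non-integrable at $y=0$, and then (3.5) can fail; see Remark 10.1.

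**COROLLARY 3.2.** *Under the same assumptions, for $t\in[0,T]$ and $y_0>0$,*
$$\|\boldsymbol u^{\rm NS}-\boldsymbol u^{\rm E}-(\widetilde u^{\rm P},\epsilon\bar v^{\rm P})\|_{L^\infty(\mathbb H)}\le C\epsilon,\qquad \|\boldsymbol u^{\rm NS}-\boldsymbol u^{\rm E}\|_{L^\infty(y\ge y_0)}\le C_{y_0}\epsilon .$$

Implicit constants may depend on $M,\lambda_0,\mu_0$, on parameters already fixed in terms of them, and on the number of derivatives taken. They never depend on $\epsilon$, $t$, or the large parameter $\beta$ of Section 8. They depend on $\mu$ only where indicated.

## 4. The functional framework

**4.1. The analytic norms.** Let $\lambda\in(0,1/4]$; its value is fixed in Section 7. For $\mu\in(0,1/4]$, consider the $\frac12$-Lipschitz function and the contours
$$h_\mu(s)=\min\{\mu s,\tfrac12(1+\mu-s)_+\},\qquad \Gamma_\theta=\{s+i\theta h_\mu(s):s>0\},\quad|\theta|<1 .$$
The contours sweep out an open kite $\mathcal K_\mu$ with vertices at $0$ and $1+\mu$, and then follow the real axis. Let $f$ be a function on $\mathbb H$ whose coefficients $f_\xi$ extend holomorphically from $(0,1+\mu)$ to $\mathcal K_\mu$. Define the majorants
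$$f^\mu_\xi(s)=e^{\lambda(1+\mu-s)_+|\xi|}\sup_{|\theta|<1}|f_\xi(s+i\theta h_\mu(s))|$$
and set
$$\|f\|_\mu=\sum_\xi\|f_\xi^\mu\|_{L^1(0,\infty)},\qquad \|f\|_\mu^\circ=\sum_\xi\|f_\xi^\mu\|_{L^1(0,1+\mu)},\qquad \|f\|_{\mu,\infty}=\sum_\xi\|f_\xi^\mu\|_{L^\infty(0,\infty)} .$$
These quantities increase with $\mu$. From $(fg)^\mu_\xi\le\sum_{\xi'}f^\mu_{\xi'}g^\mu_{\xi-\xi'}$, and from the Cauchy-Schwarz inequality in $(\xi,y)$, we get
$$\|fg\|_\mu\le\|f\|_{\mu,\infty}\|g\|_\mu,\qquad \|f\|_\mu\lesssim\|f\|_\mu^\circ+\|yf\|_{L^2(y\ge1)}+\|y\partial_xf\|_{L^2(y\ge1)} . \tag{4.1}$$

If $f^\mu_\xi$ is integrable, then integrals of $f_\xi$ against entire kernels may be moved from $\mathbb R_+$ to $\Gamma_\theta$. Indeed, a vertical segment at $s$ contributes $\mathcal O(h_\mu(s)f_\xi^\mu(s))$, which tends to zero along a sequence approaching either vertex.

**LEMMA 4.1 (Cauchy estimates).** *For $0<\mu<\mu+\delta\le1/4$ and $i,j\ge0$,*
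$$\|\partial_x^iy^j\partial_y^jf\|_\mu^\circ\lesssim\delta^{-i-j}\|f\|_{\mu+\delta}. \tag{4.2}$$
*For $\mu\le1/8$,*
$$\|f\|_{Y_{\lambda,\mu/2}}\lesssim\|f\|^\circ_\mu\lesssim_\mu\|f\|_{Y_{\lambda,2\mu}}. \tag{4.3}$$

PROOF. Let $y\in\mathcal K_\mu$, $s=\operatorname{Re}y$, and $r=\delta s/5\le\delta/4$. Since $h_{\mu+\delta}(s)\ge h_\mu(s)+2r$, the closed disc of radius $r$ about $y$ lies in $\mathcal K_{\mu+\delta}$. On this disc the exponential weight for $\mu+\delta$ exceeds the weight for $\mu$ at $y$ by a factor of at least $e^{\lambda\delta|\xi|/2}\gtrsim(\delta|\xi|)^i$. Cauchy's formula gives
$$(\partial_x^iy^j\partial_y^jf)_\xi^\mu(s)\lesssim\delta^{-i-j}\int_0^{2\pi}f_\xi^{\mu+\delta}\big(s(1+\tfrac\delta5\cos\varphi)\big)\,d\varphi ,$$
and (4.2) follows by integrating in $s$ and summing in $\xi$.

For $\theta<\mu/2$, the set $\partial\Omega_\theta\setminus\{0\}$ consists of two $1$-Lipschitz graphs in $\mathcal K_\mu$. This gives the first bound in (4.3). For the second, take $\delta=\mu$, so that the discs lie in $\mathcal K_{2\mu}\subset\Omega_{2\mu}$. Bounding $|f_\xi(y)|$ by its area mean over the disc and integrating in $s$, we find
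$$\int_0^{1+\mu}f_\xi^\mu\,ds\lesssim_\mu\iint_{\Omega_{2\mu}}e^{\lambda(1+2\mu-\operatorname{Re}y)|\xi|}|f_\xi(y)|\,\frac{dA}{\operatorname{Re}y}.$$
The curves $\partial\Omega_\theta$, $0<\theta<2\mu$, fill $\Omega_{2\mu}$ up to a null set, and $dA/\operatorname{Re}y\le|dy|\,d\theta$. □

We record two consequences of (4.1) and (4.2), the second by Sobolev embedding in $y$:
$$\|f\|'_\mu:=\|f\|_\mu+\|\partial_xf\|_\mu+\Big\|\frac y{1+y}\partial_yf\Big\|_\mu\lesssim\delta^{-1}\|f\|_{\mu+\delta}+\|f\|_Z, \tag{4.4}$$
$$\|f\|_{H^3(1/4\le y\le1)}\lesssim_\mu\|f\|_\mu. \tag{4.5}$$

**4.2. The Biot-Savart law.** Define
$$(\mathcal Pf)_\xi(y)=\int_y^\infty e^{-|\xi|(z-y)}f_\xi(z)\,dz,\qquad (\mathcal Qf)_\xi(y)=\int_0^ye^{-|\xi|(y-z)}f_\xi(z)\,dz .$$
These operators invert $|\partial_x|-\partial_y$ and $|\partial_x|+\partial_y$, whose product is $-\Delta$. Hence the stream function of $\boldsymbol u[f]$ is $-\mathcal Q\mathcal Pf$, and
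$$u[f]=\mathcal Pf-|\partial_x|\mathcal Q\mathcal Pf,\qquad v[f]=-\partial_x\mathcal Q\mathcal Pf. \tag{4.6}$$
In particular, $\boldsymbol u[f]$ satisfies the no-slip condition exactly when $\mathcal Pf|_{y=0}=0$.

**LEMMA 4.2 (Velocity and product estimates).** *We have*
$$\|\mathcal Pf\|_{\mu,\infty}+\|\partial_x\mathcal Pf\|_\mu+\|\boldsymbol u[f]\|_{\mu,\infty}\lesssim\|f\|_\mu,\qquad \|y^{-1}v[f]\|_{\mu,\infty}\lesssim\|\partial_xf\|_\mu, \tag{4.7}$$
$$\|g\,\boldsymbol u[f]\|_\mu\lesssim\|f\|_\mu\|g\|_\mu,\qquad \|\boldsymbol u[f]\cdot\nabla g\|_\mu\lesssim\|f\|'_\mu\|g\|'_\mu, \tag{4.8}$$
$$\|g\,\boldsymbol u[f]\|_Z\lesssim_\mu(\|f\|_\mu+\|f\|_Z)\|g\|_Z. \tag{4.9}$$

PROOF. Integrate along the contour $\Gamma_\theta$ through $y$. The weights at $s$ and $s'$ differ by a factor of at most $e^{\lambda|\xi||s-s'|}$. So $(\mathcal Pf)^\mu_\xi(s)$ and $(\mathcal Qf)^\mu_\xi(s)$ are bounded by
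$$2\int e^{-|\xi||s-s'|/2}f^\mu_\xi(s')\,ds',$$
taken over $s'>s$ and over $0<s'<s$ respectively. This gives the bounds on $\mathcal Pf$, and also
$$\|\partial_x\mathcal Qg\|_{\mu,\infty}+\|y^{-1}\mathcal Qg\|_{\mu,\infty}\lesssim\|g\|_{\mu,\infty}.$$
Now (4.7) follows from (4.6), and (4.8) from (4.7) and (4.1).

Since $\Delta\boldsymbol u[f]=\nabla^\perp f$, interior elliptic regularity and (4.5) give, uniformly in $a\ge1/2$,
$$\|\boldsymbol u[f]\|_{H^3(a\le y\le a+1)}\lesssim\|\boldsymbol u[f]\|_{L^\infty}+\|f\|_{H^2(y\ge1/4)}\lesssim_\mu\|f\|_\mu+\|f\|_Z .$$
As $H^3$ is an algebra on each such strip, summing over the strips gives (4.9). □

**4.3. The Stokes semigroup.** With $\tau=\epsilon^2t$, the Neumann and Dirichlet heat semigroups are
$$(E^\pm(t)f)_\xi(y)=\int_0^\infty\big(H(y-z)\pm H(y+z)\big)f_\xi(z)\,dz,\qquad H(y)=\frac{e^{-\tau\xi^2-y^2/4\tau}}{\sqrt{4\pi\tau}} .$$
Following Ukai [19], we let $\mathcal Pf$ evolve by the Dirichlet heat equation, and set
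$$S(t)=(|\partial_x|-\partial_y)E^-(t)\mathcal P .$$
For a vector field $\boldsymbol G$, we define $S(t)\operatorname{div}\boldsymbol G$ by means of
$$\mathcal P\operatorname{div}\boldsymbol G=\partial_x\mathcal PG_1+|\partial_x|\mathcal PG_2-G_2. \tag{4.10}$$
By integration by parts, this agrees with the original definition when $\operatorname{div}\boldsymbol G$ is also integrable.

**LEMMA 4.3 (Stokes estimates).** *For $t>0$,*
$$\|S(t)f\|_\mu\lesssim\|f\|_\mu,\qquad \|S(t)\,\epsilon\operatorname{div}\boldsymbol G\|_\mu\lesssim t^{-1/2}\|\boldsymbol G\|_\mu .$$

PROOF. Let $y,z\in\Gamma_\theta\cup\{0\}$ have real parts $s,s'$. Then $|\operatorname{Im}(y\pm z)|\le\frac12|s\pm s'|$, so $\operatorname{Re}(y\pm z)^2\ge\frac34(s\pm s')^2$. Also $\lambda|\xi||s-s'|\le\tau\xi^2/2+(s-s')^2/(32\tau)$. Hence each of the kernels $k=H$, $\sqrt\tau\,\xi H$, $\sqrt\tau H'$ satisfies
$$e^{\lambda|\xi||s-s'|}|k(y\pm z)|\lesssim\tau^{-1/2}e^{-(s-s')^2/8\tau}. \tag{4.11}$$
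Integrating along $\Gamma_\theta$, we obtain
$$\|E^\pm f\|_\mu+\epsilon\sqrt t\,\|\nabla E^\pm f\|_\mu\lesssim\|f\|_\mu .$$
The second claim follows, because $\|\mathcal P\operatorname{div}\boldsymbol G\|_\mu\lesssim\|\boldsymbol G\|_\mu$ by (4.7) and (4.10).

For the first claim, integration by parts gives $\partial_yE^-q=E^+\partial_yq+2H(y)q(0)$ on each mode. With $q=\mathcal Pf$ this yields
$$S(t)f=E^+f+(E^--E^+)|\partial_x|\mathcal Pf-2H(y)\,(\mathcal Pf)|_{y=0}.$$
Each term is bounded by (4.7), the last one using (4.11) with $z=0$. □

Suppose that
$$w(t)=S(t)w_0+\int_0^tS(t-t')(F+\epsilon\operatorname{div}\boldsymbol G)(t')\,dt', \tag{4.12}$$
where $\|w_0\|_\mu$ is finite, $\|F\|_\mu$ is integrable in time, and $\|\boldsymbol G\|_\mu$ is bounded. Then $\mathcal Pw$ is given by the same formula with $E^-\mathcal P$ in place of $S$. It therefore vanishes at $y=0$ and solves a forced heat equation. Applying $|\partial_x|-\partial_y$ to that equation, we find
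$$(\partial_t-\epsilon^2\Delta)w=F+\epsilon\operatorname{div}\boldsymbol G,\qquad w|_{t=0}=w_0,\qquad \boldsymbol u[w]|_{y=0}=0\quad(t>0), \tag{4.13}$$
where the equation and the initial condition hold in distributions on $\{y>0\}$.

## 5. Analyticity of the Euler solution near the boundary

**PROPOSITION 5.1.** *Assume (3.1). There are $T_1,\sigma_1\in(0,1]$ such that on $[0,T_1]$*
$$\|(1+y)\omega^{\rm E}\|_{H^4}+\|\boldsymbol u^{\rm E}\|_{H^5}\lesssim1. \tag{5.1}$$
*Moreover, $\boldsymbol u^{\rm E}$ and $\partial_t\boldsymbol u^{\rm E}$ extend holomorphically to the $\sigma_1$-neighborhood of $\mathbb R\times[0,5/4]$ in $\mathbb C^2$, where they are $\mathcal O(1)$ and continuous in time.*

On $\mathbb C^2$ we use the coordinates $z=x+iy$ and $\zeta=x-iy$, so the real points are those with $\zeta=\bar z$. Call the bidisc
$$\mathcal B_r=\{|z-z_0|<r,\ |\zeta-\bar z_0|<r\}$$
*admissible* if $\operatorname{Im}z_0=0$ or $\operatorname{Im}z_0\ge r$.

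**LEMMA 5.2.** *Let $\boldsymbol u\in C^1(\mathbb H)$ be real, bounded, divergence-free, and tangent to $\partial\mathbb H$. Suppose that its vorticity extends holomorphically to an admissible $\mathcal B_r$, with $|\omega|\le m$. Then $\boldsymbol u$ extends holomorphically to $\mathcal B_r$, and $|u\pm iv|\le\|\boldsymbol u\|_{L^\infty(\mathbb H)}+2rm$ there.*

PROOF. On $\mathbb H$ the function $W=u-iv$ satisfies $\partial_{\bar z}W=-i\omega/2$. Define
$$W_1(z,\zeta)=-\frac i2\int_c^\zeta\omega(z,\zeta')\,d\zeta',$$
with $c=z$ if $z_0$ is real and $c=\bar z_0$ otherwise. Then $W_1$ is holomorphic on $\mathcal B_r$ and $|W_1|\le rm$.

The function $h(z)=W-W_1(z,\bar z)$ is holomorphic on $\{|z-z_0|<r,\ \operatorname{Im}z>0\}$, with $|h|\le\|\boldsymbol u\|_{L^\infty}+rm$. If $z_0$ is real, then $h=u$ is real on the real diameter, so $h$ extends by reflection to the whole disc with the same bound. In both cases $W(z,\zeta)=h(z)+W_1(z,\zeta)$ extends $u-iv$, and $\overline{W(\bar\zeta,\bar z)}$ extends $u+iv$. □

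PROOF OF PROPOSITION 5.1. We use the classical iteration
$$\omega^0=\omega_0^{\rm E},\qquad \boldsymbol u^n=\boldsymbol u[\omega^n],\qquad \partial_t\omega^{n+1}+\boldsymbol u^n\cdot\nabla\omega^{n+1}=0,\qquad \omega^{n+1}(0)=\omega_0^{\rm E}.$$
Write $\|\omega\|_{(k)}=\|(1+y)\omega\|_{H^k}$. The elliptic estimate, with Hardy's inequality for the mode $\xi=0$, gives $\|\boldsymbol u[\omega]\|_{H^{k+1}}\lesssim\|\omega\|_{(k)}$. The function $(1+y)\omega^{n+1}$ is transported by $\boldsymbol u^n$ with source $v^n\omega^{n+1}$, so
$$\tfrac d{dt}\|\omega^{n+1}\|_{(4)}\lesssim\|\omega^n\|_{(4)}\|\omega^{n+1}\|_{(4)} .$$
Thus the iterates obey (5.1) on a common time interval. The same estimate for differences reads
$$\|(\omega^{n+1}-\omega^n)(t)\|_{(3)}\lesssim\int_0^t\|\omega^n-\omega^{n-1}\|_{(3)}\,dt' .$$
Hence the iterates converge in $\|\cdot\|_{(3)}$, uniformly in time, to the unique solution of (2.1) satisfying (5.1).

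By (3.1), each point of $\mathbb R\times[0,5/4]$ is the center of an admissible $\mathcal B_r$ on which $\omega_0^{\rm E}$ is holomorphic and bounded by some $m$. Let $K=\sup_{n,t}\|\boldsymbol u^n\|_{L^\infty}+2rm$. We claim that $\omega^n(t)$ extends holomorphically to $\mathcal B_{r-Kt}$, with $|\omega^n|\le m$.

This is clear for $n=0$. If it holds for $n$, then Lemma 5.2 gives $|u^n\pm iv^n|\le K$ on $\mathcal B_{r-Kt}$. These extensions are continuous in time by Vitali's theorem. The characteristics
$$\dot z=u^n+iv^n,\qquad \dot\zeta=u^n-iv^n$$
have speed at most $K$ in each coordinate. So a characteristic through $\mathcal B_{r-Kt}$ at time $t$ can be followed backwards, and it lies in $\mathcal B_{r-Kt'}$ at every time $t'\in[0,t]$. The backward flow is holomorphic, and on $\mathbb H$ it coincides with the real flow. Composing $\omega_0^{\rm E}$ with it gives the required extension of $\omega^{n+1}(t)$.

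By Vitali's theorem, $\omega^{\rm E}(t)$ is holomorphic and bounded by $m$ on $\mathcal B_{r/2}$ for $t\le r/(2K)$. Apply Lemma 5.2 to $\boldsymbol u^{\rm E}$ on $\mathcal B_{r/2}$, and then to $\partial_t\boldsymbol u^{\rm E}=-\boldsymbol u[\boldsymbol u^{\rm E}\cdot\nabla\omega^{\rm E}]$ on $\mathcal B_{r/4}$. Continuity in time again follows from Vitali's theorem. Finitely many of the sets $\mathcal B_{r/4}$ cover $\mathbb T\times[0,5/4]$, which completes the proof. □

## 6. Size of the Prandtl solution

Let $\Sigma_\sigma=\{|\operatorname{Im}x|<\sigma,\ |\arg Y|<\sigma\}$, $D=(\partial_x,Y\partial_Y)$, and $\langle Y\rangle=1+|Y|$.

**PROPOSITION 6.1.** *Assume (3.1) and (3.2). There are $T_2\in(0,T_1]$, $\sigma_2>0$, and a solution of (2.2) with datum $u_0^{\rm P}$ that is holomorphic on $\Sigma_{\sigma_2}$ and satisfies there, for $0<t\le T_2$ and all $\alpha$,*
$$\begin{aligned}|D^\alpha\widetilde u^{\rm P}|&\lesssim\langle Y\rangle^{-3},&\qquad |D^\alpha\Omega^{\rm P}|&\lesssim(|Y|+\sqrt t)^{-1/2}\langle Y\rangle^{-7/2},\\ |D^\alpha\Phi|&\lesssim\langle Y\rangle^{-2},&\qquad |D^\alpha\partial_t\Phi|&\lesssim t^{-1/4}\langle Y\rangle^{-2}.\end{aligned} \tag{6.1}$$
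*It is unique among holomorphic solutions with $\langle Y\rangle^3\widetilde u^{\rm P}$ bounded on some $[0,T_2]\times\Sigma_\sigma$.*

PROOF. For holomorphic $f$, put $|f|_{\sigma,j}=\sum_{|\alpha|\le j}\sup_{\Sigma_\sigma}\langle Y\rangle^3|D^\alpha f|$. Cauchy's formula in the variables $(x,\log Y)$ gives
$$|f|_{\sigma,j+1}\lesssim\delta^{-1}|f|_{\sigma+\delta,j}. \tag{6.2}$$
For the same reason, it suffices to prove (6.1) for $\alpha=0$ and then decrease $\sigma_2$.

**Step 1. The linear part.** By (3.2) and the Sobolev inequality on $\mathbb T\times[Y,2Y]$, rescaled in $Y$,
$$|Y^{\alpha_2}\partial^\alpha\Omega_0^{\rm P}|\le C^{|\alpha|+1}|\alpha|!\,Y^{-1/2}\langle Y\rangle^{-4}.$$
Summing the Taylor series, we get $|\Omega_0^{\rm P}|\lesssim|Y|^{-1/2}\langle Y\rangle^{-4}$ on $\Sigma_{2\bar\sigma}$, for some $\bar\sigma\le\sigma_1/4$. Integrating from infinity gives $|\widetilde u_0^{\rm P}|_{2\bar\sigma,0}\lesssim1$.

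With $k_t(Y)=(4\pi t)^{-1/2}e^{-Y^2/4t}$, the Dirichlet heat semigroup in $Y$ extends to sectors by
$$E(t)f(Y)=\int_0^\infty Y\big(k_t((1-s)Y)-k_t((1+s)Y)\big)f(sY)\,ds .$$
Here $Y\partial_Y$ either falls on $f$ or replaces $k_t$ by $(Yk_t)'$. For $|\arg(\pm Y)|<1/2$, the kernels $k_t$, $(Yk_t)'$, and $\sqrt t\,k_t'$ are all $\mathcal O(t^{-1/2}e^{-|Y|^2/10t})$. Therefore, for $t\le1$ and $\sigma\le2\bar\sigma$,
$$|E(t)f|_{\sigma,j}\lesssim|f|_{\sigma,j}\quad(j=0,1),\qquad |\partial_YE(t)f|_{\sigma,0}\lesssim t^{-1/2}|f|_{\sigma,0}. \tag{6.3}$$

**Step 2. The fixed point.** Let $Af(Y)=\int_0^1f(sY)\,ds$. For $f=\widetilde u^{\rm P}$, the problem (2.2) reads
$$(\partial_t-\partial_Y^2)f=N(f):=-f\partial_xU-(U+f)\partial_xf+(\partial_xU+A\partial_xf)\,Y\partial_Yf,\qquad f|_{Y=0}=-U .$$
With $g=\widetilde u_0^{\rm P}+U|_{t=0}\,e^{-Y}$, this is equivalent to
$$f=-Ue^{-Y}+E(t)g+\int_0^tE(t-t')\big((\partial_tU-U)e^{-Y}+N(f)\big)\,dt'. \tag{6.4}$$

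For a large $\kappa$, let $T_2=\bar\sigma/(2\kappa)$ and $d(t)=\bar\sigma-\sigma-\kappa t$. On functions continuous in $(t,x,Y)$ and holomorphic in $(x,Y)$, consider the norm
$$\|f\|_*=\sup\big\{|f(t)|_{\sigma,1}+d(t)^{1/2}|f(t)|_{\sigma,2}\ :\ t\le T_2,\ \sigma>0,\ d(t)>0\big\}.$$
By (6.2), (6.3), and Proposition 5.1, the terms of (6.4) without $N$ have norm $\mathcal O(1)$, uniformly in $\kappa$.

The operator $A$ commutes with $D$ and does not increase the supremum. In each term of $DN(f)$, at most one factor carries two derivatives of $f$. Hence
$$|N(f_1)-N(f_2)|_{\sigma,1}\lesssim d(t)^{-1/2}\Lambda,\qquad \Lambda=(1+\|f_1\|_*+\|f_2\|_*)\|f_1-f_2\|_* .$$
Let $I=\int_0^tE(t-t')(N(f_1)-N(f_2))\,dt'$. By (6.3), and (6.2) with $\delta=d(t')/2$,
$$|I|_{\sigma,1}\lesssim\Lambda\int_0^td(t')^{-1/2}dt'\lesssim\frac\Lambda\kappa,\qquad |I|_{\sigma,2}\lesssim\Lambda\int_0^td(t')^{-3/2}dt'\lesssim\frac{\Lambda}{\kappa\,d(t)^{1/2}} .$$
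Since $N(0)=0$, the right side of (6.4) is a contraction on a ball once $\kappa$ is large. Fix such a $\kappa$. The fixed point satisfies $|f|+|N(f)|\lesssim\langle Y\rangle^{-3}$ on $\Sigma_{\bar\sigma/2}$, which gives the bounds on $\widetilde u^{\rm P}$ and $\Phi$. The same estimate, applied on successive short time intervals, gives uniqueness.

**Step 3. The remaining bounds.** Since $g|_{Y=0}=0$, the function $\partial_YE(t)g$ is the Neumann heat flow of $\partial_Yg=\mathcal O(|Y|^{-1/2})$. It is thus bounded by a multiple of
$$\int_0^\infty t^{-1/2}e^{-(|Y|-r)^2/10t}\,r^{-1/2}\,dr\lesssim(|Y|+\sqrt t)^{-1/2}.$$
The other terms in (6.4) have bounded $Y$-derivatives by (6.3). This proves the bound on $\Omega^{\rm P}$ for $|Y|\le1$. For $|Y|\ge1$ it follows from $|Y\partial_Yf|\lesssim\langle Y\rangle^{-3}$. Finally, $\partial_t\Phi=-\Omega^{\rm P}+\int_Y^\infty N(f)\,dY'$, which gives the last bound in (6.1). □

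## 7. The equation for the error

Let $\Psi=e^{-y^2}\Phi(t,x,0)$, and define
$$\boldsymbol u_{\rm a}=\boldsymbol u^{\rm E}+\epsilon\nabla^\perp(\Phi-\Psi),$$
with Prandtl quantities evaluated at $Y=y/\epsilon$. This field is divergence-free, and both of its components vanish at $y=0$. Thus $\boldsymbol u_{\rm a}=\boldsymbol u[\omega_{\rm a}]$, where
$$\omega_{\rm a}=\omega^{\rm E}+\omega^{\rm P}-\epsilon\Delta\Psi=\omega^{\rm E}-\epsilon^{-1}\Omega^{\rm P}+\epsilon\rho,\qquad \rho=\partial_x^2\Phi-\Delta\Psi .$$
We also have $\boldsymbol u_{\rm a}=(u^{\rm P},\epsilon v^{\rm P})+(a,b)$, with
$$a=u^{\rm E}-U+\epsilon\partial_y\Psi,\qquad b=v^{\rm E}+y\partial_xU+\epsilon(1-e^{-y^2})\partial_x\Phi(t,x,0).$$

Let $L=\partial_t+\boldsymbol u_{\rm a}\cdot\nabla-\epsilon^2\Delta$. Equations (2.1) and (2.3) give $L\omega_{\rm a}=-\epsilon^2\Delta\omega^{\rm E}-\epsilon R$, where
$$R=-\epsilon^{-1}(\boldsymbol u_{\rm a}-\boldsymbol u^{\rm E})\cdot\nabla\omega^{\rm E}+\epsilon^{-2}\Big(a\,\partial_x+\frac by\,Y\partial_Y\Big)\Omega^{\rm P}-\partial_x^2\Omega^{\rm P}-L\rho. \tag{7.1}$$
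Consequently $\omega_{\rm a}+\epsilon w$ solves the Navier-Stokes vorticity equation, with the no-slip condition and the given datum, provided that
$$Lw=R-\boldsymbol u[w]\cdot\nabla\omega_{\rm a}+\epsilon\operatorname{div}\big(\nabla\omega^{\rm E}-w\,\boldsymbol u[w]\big),\qquad \boldsymbol u[w]|_{y=0}=0, \tag{7.2}$$
and $w(0)=w_0:=\omega_{{\rm e}0}+\Delta\Psi|_{t=0}$.

**LEMMA 7.1.** *One can fix $\lambda\in(0,1/4]$ and $\bar\mu\in(0,1/16]$ so that, with $\|f\|_X=\|f\|_{2\bar\mu}+\|f\|_Z$ and $0<t\le T_2$,*
$$\|w_0\|_X+\|\omega_{\rm a}\|_X+\|\nabla\omega^{\rm E}\|_X+\|\Delta\Psi\|_X+t^{1/4}\|R\|_X+\|\nabla\omega_{\rm a}\|_Z+\|\boldsymbol u_{\rm a}\|_{W^{3,\infty}(y\ge1/8)}\lesssim1 .$$

PROOF. *Away from the boundary.* Let $y\ge1/8$ be real. Since $y\partial_y=Y\partial_Y$, (6.1) shows that $\Omega^{\rm P}$, $\widetilde u^{\rm P}$, $\Phi$, $t^{1/4}\partial_t\Phi$, together with all their $(x,y)$-derivatives, are $\mathcal O((\epsilon/y)^k)$ with $k=4,3,2,2$ respectively. The functions $\Psi$ and $t^{1/4}\partial_t\Psi$ decay rapidly with all derivatives.

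With (5.1), it follows that $\epsilon^{-1}(\boldsymbol u_{\rm a}-\boldsymbol u^{\rm E})$, $\boldsymbol u_{\rm a}$, $a$, and $b/y$ are bounded in $W^{3,\infty}(y\ge1/8)$. So the first term of (7.1) has $Z$ norm $\lesssim\|\nabla\omega^{\rm E}\|_Z\lesssim1$. The other three terms, with their derivatives up to order three, are $\mathcal O(t^{-1/4}y^{-2})$. Likewise $\omega_{\rm a}-\omega^{\rm E}$ and all its derivatives are $\mathcal O(y^{-2})$. As $y\cdot y^{-2}$ is square integrable at infinity, the $Z$ bounds follow, using (3.3) for $w_0$.

*Near the boundary.* Take $\sigma\le\min\{\sigma_1/4,\sigma_2\}$ and work on the set $\{|\operatorname{Im}x|<\sigma,\ |\arg y|<\sigma,\ \operatorname{Re}y<5/4\}$. There $\boldsymbol u^{\rm E}$ and its derivatives are bounded. Taylor's formula, with $\partial_yv^{\rm E}|_{y=0}=-\partial_xU$, and (6.1) give
$$|a|+|b/y|+|v_{\rm a}|\lesssim|y|=\epsilon|Y|,\qquad |\boldsymbol u_{\rm a}-\boldsymbol u^{\rm E}|\lesssim\langle Y\rangle^{-3}+\epsilon .$$
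Hence $|\boldsymbol u_{\rm a}\cdot\nabla\rho|\lesssim|D\rho|\lesssim1$. Since $\epsilon^2\partial_y^2\Phi=-\Omega^{\rm P}$, we get $|L\rho|+|\partial_x^2\Omega^{\rm P}|\lesssim t^{-1/4}$. Therefore
$$|R|\lesssim\epsilon^{-1}\langle Y\rangle^{-3}+t^{-1/4},\qquad |\omega_{\rm a}|\lesssim1+\epsilon^{-1}|Y|^{-1/2}\langle Y\rangle^{-7/2},\qquad |\nabla\omega^{\rm E}|+|\Delta\Psi|\lesssim1 .$$
The terms containing $\epsilon^{-1}$ have integral $\mathcal O(1)$ with respect to $\operatorname{Re}y$. The Fourier coefficients obey the same bounds with an extra factor $e^{-\sigma|\xi|}$.

Choose $\lambda=\min\{\sigma/2,\lambda_0\}$ and $\bar\mu=\min\{\sigma,\mu_0\}/4$. Then these pointwise bounds control the norms $\|\cdot\|^\circ_{2\bar\mu}$. Also $\|\omega_{{\rm e}0}\|^\circ_{2\bar\mu}\lesssim1$ by (3.3) and (4.3). We conclude by (4.1). □

## 8. The linear estimate

Let $\beta\ge1$ be so large that $T=\bar\mu/(2\beta)\le T_2$, and write $d=\bar\mu-\mu-\beta t$. For measurable functions on $[0,T]\times\mathbb H$ and $p\in\{\frac12,1,\frac32\}$, define the complete norms
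$$\{f\}_p=\sup_{t\le T,\ \mu>0,\ d>0}d^{\,p}\|f(t)\|_\mu,\qquad [f]_p=\{f\}_p+\sup_{t\le T}\|f(t)\|_Z .$$
At $\mu=\bar\mu/4$ we have $d\ge\bar\mu/4$. This fact and (4.4) with $\delta=d/2$ give, respectively,
$$\|f(t)\|_{\bar\mu/4}+\|f(t)\|_Z\lesssim[f]_p,\qquad \|f(t)\|'_\mu\lesssim d^{-3/2}[f]_{1/2}. \tag{8.1}$$
Also $\|\omega_{\rm a}\|'_\mu\lesssim1$ for $\mu\le\bar\mu$, by (4.4) and Lemma 7.1. So Lemma 4.2 yields
$$\{\boldsymbol u_{\rm a}\cdot\nabla f\}_{3/2}+[\boldsymbol u[f]\cdot\nabla\omega_{\rm a}]_{3/2}\lesssim[f]_{1/2},\qquad [g\,\boldsymbol u[f]]_1\lesssim[f]_{1/2}[g]_{1/2}. \tag{8.2}$$

Both losses in (8.2) are recovered by integration in time, because
$$\int_0^\infty\frac{dr}{(d+\beta r)^{3/2}}=\frac2{\beta\sqrt d},\qquad \int_0^\infty\frac{dr}{\sqrt r\,(d+\beta r)}=\frac\pi{\sqrt{\beta d}} .$$
Indeed, these identities with $r=t-t'$ and Lemma 4.3 give
$$\Big\{\int_0^tS(t-t')(F+\epsilon\operatorname{div}\boldsymbol G)\,dt'\Big\}_{1/2}\lesssim\beta^{-1}\{F\}_{3/2}+\beta^{-1/2}\{\boldsymbol G\}_1. \tag{8.3}$$

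**PROPOSITION 8.1.** *Let $\beta$ be sufficiently large, independently of $\epsilon$. Let $w_0,R,F,\boldsymbol G$ be any functions for which*
$$\mathcal A=\|w_0\|_X+\int_0^T\|R\|_X\,dt+\beta^{-1/2}\big([F]_{3/2}+[\boldsymbol G]_1\big)$$
*is finite. Then the equation*
$$w(t)=S(t)w_0+\int_0^tS(t-t')\big(R+F+\epsilon\operatorname{div}\boldsymbol G-\operatorname{div}(w\boldsymbol u_{\rm a})\big)\,dt' \tag{8.4}$$
*has a unique solution with $[w]_{1/2}<\infty$, and $[w]_{1/2}\lesssim\mathcal A$.*

PROOF. **Step 1. Existence for fixed $\epsilon$.** Write (8.4) as $w=w_1-Vw$, where
$$Vw=\int_0^tS(t-t')\operatorname{div}(w\boldsymbol u_{\rm a})\,dt' .$$
By Lemma 4.3 and (8.3), $\{w_1\}_{1/2}\lesssim\mathcal A$. By Lemma 4.3 and (4.8),
$$\|Vw(t)\|_\mu\lesssim\epsilon^{-1}\int_0^t(t-t')^{-1/2}\|w(t')\|_\mu\,dt' .$$
Since $d$ decreases in time, iteration gives $\{V^nw\}_{1/2}\le(C/\epsilon)^n(n!)^{-1/2}\{w\}_{1/2}$. So the Neumann series converges, and (8.4) has a unique solution with $\{w\}_{1/2}<\infty$. By (4.13), it satisfies $Lw=R+F+\epsilon\operatorname{div}\boldsymbol G$.

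**Step 2. The $Z$ norm.** Let $\chi(y)$ be smooth, with $\chi=0$ for $y\le1/4$ and $\chi=y$ for $y\ge1/2$. By (4.5), for any $g$,
$$\|g\|_Z\lesssim\|\chi g\|_{H^3},\qquad \|\chi g\|_{H^3}+\|\chi'g\|_{H^3}+\|\chi''g\|_{H^3}\lesssim\|g\|_{\bar\mu/4}+\|g\|_Z. \tag{8.5}$$
Extend $f=\chi w$ by zero to $\mathbb T\times\mathbb R$. It solves $Lf=F'+\epsilon\operatorname{div}\boldsymbol G'$, where
$$F'=\chi(R+F)-\epsilon\chi'G_2+(v_{\rm a}\chi'+\epsilon^2\chi'')w,\qquad \boldsymbol G'=\chi\boldsymbol G-(0,2\epsilon\chi'w).$$

We first check that $f$ is regular enough for an energy estimate. On $1/4\le y\le1$ we have $w\in L^\infty_tH^3$, by Step 1 and (4.5). For $y\ge1/2$ we have $\chi'w=f/y$ and $\chi''=0$. Using a partition of unity in $y$, the equation therefore takes the form
$$(\partial_t-\epsilon^2\Delta)f=c_0f+\operatorname{div}(\boldsymbol cf)+F''+\operatorname{div}\boldsymbol G'',$$
with $c_0,\boldsymbol c\in L^\infty_tW^{3,\infty}$, $F''\in L^1_tH^3$, $\boldsymbol G''\in L^\infty_tH^3$, and $f(0)\in H^3$. This linear parabolic problem has a solution in $C_tH^3\cap L^2_tH^4$. By Duhamel's formula and Grönwall's lemma, it has at most one solution in the larger class $(1+|y|)^{-1}f\in L^\infty_tL^1$, which contains $\chi w$. Hence $f\in C_tH^3\cap L^2_tH^4$, and in particular $[w]_{1/2}<\infty$.

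On the support of $f$, the field $\boldsymbol u_{\rm a}$ is divergence-free and bounded in $W^{3,\infty}$. Integrating by parts in the term $\epsilon\operatorname{div}\boldsymbol G'$, we obtain
$$\frac d{dt}\|f\|_{H^3}^2+\epsilon^2\|\nabla f\|_{H^3}^2\lesssim\|f\|_{H^3}^2+\|F'\|_{H^3}\|f\|_{H^3}+\|\boldsymbol G'\|_{H^3}^2 .$$
By Grönwall's lemma, (8.5), (8.1), and $T\le1/\beta$,
$$\sup_{t\le T}\|w\|_Z\lesssim\|\chi w_0\|_{H^3}+\|F'\|_{L^1_tH^3}+\|\boldsymbol G'\|_{L^2_tH^3}\lesssim\mathcal A+\beta^{-1/2}[w]_{1/2}. \tag{8.6}$$

**Step 3. The analytic norm.** We may now write $\operatorname{div}(w\boldsymbol u_{\rm a})=\boldsymbol u_{\rm a}\cdot\nabla w$. Then (8.2) and (8.3) give $\{Vw\}_{1/2}\lesssim\beta^{-1}[w]_{1/2}$, uniformly in $\epsilon$. Together with (8.6), this shows that
$$[w]_{1/2}\lesssim\mathcal A+\beta^{-1/2}[w]_{1/2}.$$
The last term is finite, so it is absorbed when $\beta$ is large. □

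## 9. Proof of Theorem 3.1

**Step 1. The contraction.** Let $w_0$ and $R$ be as in Section 7. Given $w$ with $[w]_{1/2}<\infty$, let $\mathcal Tw$ be the solution provided by Proposition 8.1 for
$$F=-\boldsymbol u[w]\cdot\nabla\omega_{\rm a},\qquad \boldsymbol G=\nabla\omega^{\rm E}-w\,\boldsymbol u[w].$$
By Lemma 7.1, (8.2), and linearity, there is a $C_0$, independent of $\epsilon$ and $\beta$, such that
$$[\mathcal T0]_{1/2}\le C_0,\qquad [\mathcal Tw-\mathcal Tw']_{1/2}\le C_0\beta^{-1/2}\big(1+[w]_{1/2}+[w']_{1/2}\big)[w-w']_{1/2}.$$
Fix $\beta$ so large that also $C_0\beta^{-1/2}(1+4C_0)\le1/2$. Then $\mathcal T$ is a contraction of the ball $[w]_{1/2}\le2C_0$. By (4.13) its fixed point solves (7.2), and by (8.1)
$$\|w(t)\|_{\bar\mu/4}+\|w(t)\|_Z\lesssim1,\qquad t\in[0,T]. \tag{9.1}$$

**Step 2. Identification with $\boldsymbol u^{\rm NS}$.** Let $\omega=\omega_{\rm a}+\epsilon w$ and $\boldsymbol u=\boldsymbol u[\omega]$. This field is bounded, is continuous in space, vanishes on $\partial\mathbb H$, and solves the vorticity equation in $y>0$ with datum $\boldsymbol u_0^{\rm NS}$. It also lies in $L^\infty_tL^2$: for $\xi\ne0$, (4.6) gives $\|\boldsymbol u_\xi\|_{L^2}\lesssim\|\omega_\xi\|_{L^1}$, and for $\xi=0$ we use Hardy's inequality and the $Z$ norm.

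Let $\boldsymbol u'$ be the energy solution of the linear Stokes problem with datum $\boldsymbol u_0^{\rm NS}$ and force $-\operatorname{div}(\boldsymbol u\otimes\boldsymbol u)\in L^2_tH^{-1}$. Put
$$q=(u-u')_\xi+i\operatorname{sgn}(\xi)\,(v-v')_\xi .$$
Then $(|\xi|-\partial_y)q$ is the $\xi$-th mode of the vorticity of $\boldsymbol u-\boldsymbol u'$, which solves the homogeneous heat equation with zero datum. Extending $q$ by zero to $t<0$, we get
$$\big(\partial_t-\epsilon^2(\partial_y^2-\xi^2)\big)q=c(t)e^{|\xi|y}$$
for some distribution $c$. Since $q\in L^\infty_tL^2$, we must have $c=0$. As $q|_{y=0}=0$, uniqueness for the Dirichlet heat equation gives $q=0$. Thus $\boldsymbol u$ and $\boldsymbol u'$ have the same vorticity, and so they coincide. Hence $\boldsymbol u$ solves (1.1) in the energy class, that is, $\boldsymbol u=\boldsymbol u^{\rm NS}$.

**Step 3. Conclusion.** Comparing with (2.4), we have $\omega_{\rm e}=w-\Delta\Psi$. By Lemma 7.1, $\omega_{\rm e}$ also satisfies (9.1). Set $\lambda_*=\lambda$ and $\mu_*=\bar\mu/16$. For $i+j\le2$, Lemma 4.1 gives
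$$\|\partial_x^i(y\partial_y)^j\omega_{\rm e}\|_{Y_{\lambda_*,\mu_*}}\lesssim\|\partial_x^i(y\partial_y)^j\omega_{\rm e}\|^\circ_{\bar\mu/8}\lesssim\|\omega_{\rm e}\|_{\bar\mu/4}\lesssim1 .$$
This proves (3.4). Since the norms $Y_{\lambda_*,\mu}$ increase with $\mu$, (3.5) follows. □

## 10. Proof of Corollary 3.2

By construction,
$$\boldsymbol u^{\rm NS}-\boldsymbol u^{\rm E}-(\widetilde u^{\rm P},\epsilon\bar v^{\rm P})=\epsilon\boldsymbol u_{\rm e},\qquad \boldsymbol u_{\rm e}=\boldsymbol u[\omega_{\rm e}+\Delta\Psi]-\nabla^\perp\Psi. \tag{10.1}$$
The field $\boldsymbol u_{\rm e}$ is bounded by (4.7), (9.1), and (6.1). For $y\ge y_0$, the layer $(\widetilde u^{\rm P},\epsilon\bar v^{\rm P})$ is $\mathcal O_{y_0}(\epsilon^3)$ by (6.1). Both claims follow. □

**REMARK 10.1.** We justify the last sentence of Remark 3.1. Consider the steady shear flow with
$$\omega^{\rm E}(y)=\frac{\sin(\log y)}{\log(y/4)}\qquad(0<y\le2),$$
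cut off smoothly on $2<y<3$. This function is holomorphic in $\{0<\operatorname{Re}y<2,\ |\operatorname{Im}y|\le2\}$ and continuous on the closure, so it obeys the displayed bound [9, (5.1)]. Note that $y\partial_y\omega^{\rm E}$ is bounded, while $\partial_y\omega^{\rm E}\notin L^1(0,1)$.

Since $U$ is constant, the proof of Proposition 6.1 applies. Take $\widetilde u_0^{\rm P}=(Y\cos x-U)e^{-Y}$ and $\boldsymbol u_0^{\rm NS}=\boldsymbol u_{\rm a}(0)$. Then $g=-\partial_x\Phi|_{Y=0}$ equals $\sin x$ at $t=0$.

Suppose that (3.5) held. Then $\omega_{\rm e}$ and $\partial_x\omega_{\rm e}$ would be bounded in $L^1$, and all derivatives of $\omega_{\rm e}$ would be bounded on each strip $y_0\le y\le1$. By (10.1), (4.3), and (4.7), $\boldsymbol u_{\rm e}$ would be bounded, with $v_{\rm e}=g+\mathcal O(y)$. On such a strip $\omega^{\rm P}=\mathcal O_{y_0}(\epsilon^3)$, and the vorticity equation reads
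$$\partial_t(\omega_{\rm e}+\epsilon^{-1}\omega^{\rm P})+u^{\rm E}\partial_x\omega_{\rm e}+v_{\rm e}\partial_y\omega^{\rm E}=\mathcal O_{y_0}(\epsilon).$$
Integrating in time, taking the $L^1$ norm over the strip, and letting $\epsilon\to0$, we would get
$$\Big\|\int_0^tg\,dt'\Big\|_{L^1(\mathbb T)}\int_{y_0}^1|\partial_y\omega^{\rm E}|\,dy\le C$$
uniformly in $y_0$. The first factor is positive for small $t>0$, so this is impossible.
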